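\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cz}{\mathrm{CAT}(0)}
\newcommand{\nc}[1]{\langle\langle#1\rangle\rangle}

\begin{document}

\title{A short cubulation of one-relator products with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stucky proved that a one-relator product of locally indicable groups is cubulable when its factors are cubulable and its relator has exponent at least $4$. We give a short proof of this theorem and of its staggered version. It uses $1$-cycles in place of van Kampen diagrams, and a Helly property in place of relative hyperbolicity.
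\end{abstract}

\section{Introduction}

A group is \emph{cubulable} if it acts properly and cocompactly on some $\cz$ cube complex. The usual way to find such an action is to construct walls and pass to Sageev's dual cube complex \cite{Sag}. Wise carried this out for $C'(\frac16)$ groups \cite{W04}, and Lauer and Wise did so for one-relator groups whose relator has exponent at least $4$ \cite{LW}. Gaster and Wise later extended the Lauer--Wise walls to other presentations by proper powers \cite{GW}. For quotients of free products, Martin and Steenbock showed that cubulability of the factors is inherited under the $C'(\frac16)$ condition \cite{MS}, and Jankiewicz and Wise gave a simpler argument under $C'(\frac1{20})$ \cite{JW}.

Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\ZZ$. The purpose of this article is to give a simpler proof of the following theorem of Stucky \cite{Stu}.

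\begin{thm}\label{main}
Suppose that the groups $A$ and $B$ are locally indicable and cubulable, and that $w\in A*B$ is not conjugate into either factor. Then $A*B/\nc{w^n}$ is cubulable for every $n\geq4$.
\end{thm}

Stucky notes that the case $n\geq 6$ also follows from \cite{MS}. He deduces Theorem \ref{main} from a statement about staggered complexes, which we prove as well. Its terms are defined in Section \ref{sect:prelim}.

\begin{thm}\label{mainstag}
If the vertex groups of a staggered generalized $2$-complex $X$ are locally indicable and cubulable, and $n(X)\geq4$, then $\pi_1(X)$ is cubulable.
\end{thm}

The proof in \cite{Stu} uses towers to find extreme $2$-cells in non-planar diagrams, and a patching construction to produce such diagrams. It then proves relative hyperbolicity, proves relative quasiconvexity of the wall stabilizers using combinatorial horoballs, and applies a cocompactness theorem of Hruska and Wise \cite{HW}. We need none of these steps, and we use no spelling theorem or small cancellation theory. We quote only Howie's basic theorems on one-relator products, the Burns--Hale theorem, and standard facts about cube complexes, including Sageev's construction. Stucky asks whether exponents $2$ and $3$ can be allowed, and we do not settle that question.

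\subsection{Methods}

Write the relator as a power of a word $p$ which is not itself a proper power. The group $Q=A*B/\nc{p}$ is right-orderable, and a right-invariant order staggers the entire universal cover of its presentation complex. The complex $\Lambda$ in which we work is a branched cover of this one, with the factors collapsed to points. Each $2$-cell of $\Lambda$ therefore has at least four \emph{top} edges, one in each period. Every nonzero $1$-cycle contains all the top edges of some $2$-cell.

Call a connected subcomplex \emph{taut} if it contains every $2$-cell of which it has two top edges. Since $4>3$, the pigeonhole principle shows that a union of three taut subcomplexes has trivial first homology. Taut subcomplexes thus have the Helly property. Wall carriers are taut, and this leads directly to cocompactness. Properness comes from counting top and bottom edges along a geodesic.

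Several ingredients are borrowed. The free edge of a greatest $2$-cell is Howie's idea \cite{H87}. Orders and related structures are used to select high and low edges in \cite{DH,HeW,LoW,HS}, and are compared with staggerings in \cite{BCGW}. Recently they have given a spelling theorem for left-orderable factors \cite{GMW}. The branched cover appears in \cite{GW,HS}, and the Mayer--Vietoris argument is that of Helly's topological theorem \cite{Hel}. Our walls are those of \cite{LW,Stu} with one change: they advance two periods across each $2$-cell rather than one. This makes them behave more like the antipodal walls of \cite{W04,MS}.

\subsection{Outline}

Section \ref{sect:prelim} collects the results we quote. We build $\Lambda$ in Section \ref{sect:cover} and study its taut subcomplexes in Section \ref{sect:taut}. Walls are constructed in Section \ref{sect:walls}. Sections \ref{sect:sep} and \ref{sect:cross} contain the estimates for properness and cocompactness, and Section \ref{sect:action} deduces the theorems.

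\section{Preliminaries}\label{sect:prelim}

\begin{dfn}(\textbf{Staggered generalized $2$-complex}) (cf.\ \cite{HP,Stu}).
Let $X_0$ be a connected complex made of finitely many disjoint connected CW complexes, the \emph{vertex spaces}, joined by a finite set $E$ of \emph{essential edges}. A closed edge path is \emph{cyclically reduced} if it has no cyclic subpath $e\sigma e^{-1}$ with $e$ essential and $\sigma$ a null-homotopic loop in a vertex space. Form $X$ by attaching \emph{essential $2$-cells} to $X_0$ along cyclically reduced paths, each of which crosses $E$. We call $X$ a \emph{staggered generalized $2$-complex} if $E$ and the set of essential $2$-cells are linearly ordered so that
\[
c<c'\quad\Longrightarrow\quad \min c<\min c'\ \text{ and }\ \max c<\max c'.
\]
Here $\min c$ and $\max c$ are the least and greatest essential edges crossed by $\partial c$.
\end{dfn}

Finiteness of the underlying graph is also a standing assumption for the cubulation in \cite{Stu}.

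\begin{dfn}(\textbf{Exponent/root complex}).
After a homotopy, $c$ is attached along $p_c^{m(c)}$, where $p_c$ is cyclically reduced and is not a proper power in $\pi_1(X_0)$. The number $m(c)$ is the \emph{exponent} of $c$, and $n(X)$ is the least exponent. The \emph{root complex} $Y$ is obtained from $X_0$ by attaching each $c$ along $p_c$ instead.
\end{dfn}

We quote Howie's theorems in their topological form, as in \cite[Sections 1--3]{HS}. Part (i) is also due to Brodski\u\i\ \cite{Bro} and to Short.

\begin{thm}\label{howie}
\textup{(\cite[Theorem 4.3]{H81}, \cite[Theorem 4.2 and Corollary 3.4]{H82}).}
Let $V$ be a CW complex whose components have locally indicable fundamental groups. Add an edge $e$ so that $V\cup e$ is connected. Let $p$ be a closed edge path which crosses $e$, is not freely homotopic in $V\cup e$ to a path crossing $e$ fewer times, and is not a proper power in $\pi_1(V\cup e)$. Form $V'$ by attaching a $2$-cell along $p$. Then:
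\begin{itemize}
\item[(i)] each component of $V$ is $\pi_1$-injective in $V'$;
\item[(ii)] $\pi_1(V')$ is locally indicable;
\item[(iii)] a lift of $p$ to the universal cover of $V'$ crosses no lift of $e$ twice.
\end{itemize}
\end{thm}

In the setting of Theorem \ref{main}, the next statement is just Theorem \ref{howie}. In general it follows by a well-known induction.

\begin{cor}\label{root}
Suppose that the vertex groups of $X$ are locally indicable. Then they inject into $\pi_1(Y)$, the group $\pi_1(Y)$ is locally indicable, and a lift of $p_c$ to the universal cover of $Y$ crosses no essential edge twice.
\end{cor}

\begin{proof}
For an interval $I\subset E$, let $Y_I$ consist of the vertex spaces, the edges in $I$, and the essential $2$-cells whose essential edges all lie in $I$. We show by induction on $|I|$ that the components of $Y_I$ have locally indicable fundamental groups, and that $Y_J\to Y_I$ is $\pi_1$-injective on components for every subinterval $J$. A proper subinterval omits an end of $I$. By symmetry, it is therefore enough to treat the passage from $Y_{I'}$ to $Y_I$, where $e=\max I$ and $I'=I\setminus\{e\}$.

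At most one $2$-cell of $Y_I$ crosses $e$. If none does, we are forming a free product, which preserves local indicability. Suppose $c$ does, and let $J$ be the interval $[\min c,e)$. By the staggering, $Y_J$ has no essential $2$-cells, so $p_c$ satisfies the conditions of Theorem \ref{howie} in $Y_J\cup e$. By the normal form theorem for free products, these conditions depend only on the crossings of $e$ and on which of the subpaths between them are trivial or homotopic to one another. Since $Y_J\to Y_{I'}$ is $\pi_1$-injective, the conditions also hold in $Y_{I'}\cup e$. Parts (i) and (ii) of Theorem \ref{howie} complete the induction.

Finally, $c$ is the only essential $2$-cell of $Y_{[\min c,\max c]}$. Apply part (iii) in this subcomplex to each essential edge of $p_c$, and use its $\pi_1$-injectivity in $Y$.
\end{proof}

We use the following standard facts about a $\cz$ cube complex; see \cite{Sag} and \cite[Section 13]{HaW}. Hyperplanes are two-sided, and a geodesic in the $1$-skeleton crosses each at most once. The carrier of a hyperplane is a convex subcomplex. The union of the closed cubes meeting a convex subcomplex is again convex. Finitely many pairwise intersecting convex subcomplexes have a common vertex.

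Two partitions of a set into two parts \emph{cross} if each part of one meets each part of the other.

\begin{thm}\label{sageev}
\textup{(\cite{Sag}; see \cite[Sections 3 and 7]{HW}).}
Let $G$ act on a set $S$, preserving a set $\mathcal P$ of partitions of $S$ into two nonempty parts. Suppose that any two points are separated by only finitely many members of $\mathcal P$. Then $G$ acts on a $\cz$ cube complex $\mathcal C$, and there is an equivariant map $S\to\mathcal C^{(0)}$ under which the combinatorial distance between two points is the number of partitions separating them. The action is cocompact if there are only finitely many orbits of finite sets of pairwise crossing partitions.
\end{thm}

\section{Geometry of the universal cover}\label{sect:cover}

From now on $X$ is as in Theorem \ref{mainstag}. Put $G=\pi_1(X)$ and $Q=\pi_1(Y)$. We make three adjustments, none of which changes these groups or the exponents.

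\begin{itemize}
\item The vertex groups are torsion-free and cubulable, so we take each vertex space to be a compact non-positively curved cube complex.
\item We choose $p_c$ so that its maximal cyclic subpaths in vertex spaces lift to geodesics in the $1$-skeleta of their universal covers.
\item We subdivide each essential edge into two edges, consecutive in the order, which meet at a new one-point vertex space. Then $\min c\neq\max c$ for all $c$.
\end{itemize}

Let $\Delta$ be the simply connected $2$-complex obtained from the universal cover of $Y$ by collapsing each vertex space to a point. All chains have integer coefficients.

\begin{lem}\label{stagger}
The edges and the $2$-cells of $\Delta$ can be linearly ordered so that $\bar\alpha<\bar\beta$ implies $\min\bar\alpha<\min\bar\beta$ and $\max\bar\alpha<\max\bar\beta$. The boundaries of the $2$-cells are embedded circles, and they form a basis of $H_1(\Delta^{(1)})$.
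\end{lem}

\begin{proof}
Since $Q$ is locally indicable, it has a right-invariant linear order \cite{BH}. Choose lifts $\tilde e$ and $\tilde c$ of the essential cells of $Y$. Order the edges $q\tilde e$ first by $e$ and then by $q\in Q$, and order the $2$-cells $q\tilde c$ in the same way. For $2$-cells over different cells of $Y$, the required inequalities come from the staggering of $X$. If $q<q'$, then each edge $qu\tilde e$ of $q\tilde c$ is less than the corresponding edge $q'u\tilde e$ of $q'\tilde c$, and the inequalities again follow.

By Corollary \ref{root}, the boundary of a $2$-cell crosses each of its edges once. Hence the boundary of a nonzero $2$-chain contains the greatest edge of its greatest cell and the least edge of its least cell. So the boundaries of the $2$-cells are independent. They span because $\Delta$ is simply connected.

A nontrivial proper closed subpath of $\partial\bar\alpha$ would be a nonzero cycle using only some of the edges of $\bar\alpha$. In the $2$-chain it bounds, the greatest cell would be at most $\bar\alpha$ and the least cell at least $\bar\alpha$. The cycle would then be a multiple of $\partial\bar\alpha$, which is absurd.
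\end{proof}

These orders need not be $Q$-invariant. This does no harm, since the walls will not depend on them.

Let $Z$ and $Z'$ be the preimages of $X_0$ in the universal covers of $X$ and $Y$. Then $Z$ is a locally finite cube complex on which $G$ acts freely and cocompactly, and $Z\to Z'$ is a regular cover. By Corollary \ref{root} the vertex spaces of $Z'$ are $\cz$ cube complexes, and so those of $Z$ map isomorphically onto them. Collapsing all vertex spaces gives a regular cover of graphs $\Lambda^{(1)}\to\Delta^{(1)}$. It corresponds to the normal closure of the loops $(\partial\bar\alpha)^{m(\bar\alpha)}$, where $m(\bar\alpha)$ is the exponent of the cell of $X$ associated with $\bar\alpha$.

\begin{lem}\label{degree}
Each component of the preimage of $\partial\bar\alpha$ in $\Lambda^{(1)}$ is an embedded circle which covers $\partial\bar\alpha$ with degree exactly $m(\bar\alpha)$.
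\end{lem}

\begin{proof}
Take the coefficient of $\partial\bar\alpha$ in the basis of Lemma \ref{stagger}. This defines a homomorphism $\pi_1(\Delta^{(1)})\to\ZZ/m(\bar\alpha)$ which kills $\pi_1(\Lambda^{(1)})$ and sends $\partial\bar\alpha$ to $1$. So $\partial\bar\alpha$ has order exactly $m(\bar\alpha)$ in the deck group.
\end{proof}

Attach one $2$-cell to each of these circles. The result is a simply connected $G$-complex $\Lambda$. From now on, \emph{cell} means a closed $2$-cell of $\Lambda$. A cell $\alpha$ lies over a $2$-cell $\bar\alpha$ of $\Delta$, and we put $m(\alpha)=m(\bar\alpha)\geq4$. Distinct cells over the same $\bar\alpha$ are disjoint.

\begin{dfn}(\textbf{Period/position/top/bottom/marked}).
A \emph{period} of $\alpha$ is an arc of $\partial\alpha$ which runs once around $\partial\bar\alpha$. Two points of $\partial\alpha$ are in the \emph{same position} if they have the same image in $\Delta$. The \emph{top} edges of $\alpha$ are its $m(\alpha)$ edges over $\max\bar\alpha$, and the \emph{bottom} edges are those over $\min\bar\alpha$. Edges of either kind are \emph{marked}, and the two kinds alternate around $\partial\alpha$. We say that $\beta$ is \emph{higher} than $\alpha$, and $\alpha$ is \emph{lower} than $\beta$, if $\bar\beta>\bar\alpha$.
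\end{dfn}

Reversing the orders exchanges top with bottom and higher with lower. Lemma \ref{stagger} gives the following fact.
\begin{equation}\label{star}
\text{A cell $\beta\neq\alpha$ which contains a top edge of $\alpha$ is higher than $\alpha$.}\tag{$*$}
\end{equation}

\begin{dfn}(\textbf{Corner}).
Write $Z_v$ for the vertex space of $Z$ corresponding to a vertex $v$ of $\Lambda$. Each cell $\alpha$ comes from a closed lift $\hat\alpha$ of some $p_c^{m(c)}$ to $Z$. The path $\hat\alpha$ consists of the edges of $\alpha$ together with a geodesic, possibly trivial, in $Z_v$ for each vertex $v$ of $\alpha$. We call this geodesic the \emph{corner} of $\alpha$ at $v$. Fix a bound $L\geq 1$ on the lengths of the paths $\hat\alpha$.
\end{dfn}

\section{Taut subcomplexes}\label{sect:taut}

Every $1$-cycle in $\Lambda$ is a finite sum $z=\sum a_\beta\,\partial\beta$ with all $a_\beta\neq0$. By \eqref{star}, all top edges of a highest cell in this sum appear in $z$. This observation gives the next two lemmas.

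\begin{lem}\label{fill}
Let $U\subset\Lambda$ be a subcomplex which contains every cell whose top edges all lie in $U$. Then every $1$-cycle in $U$ is a combination of boundaries of cells of $U$.
\end{lem}

\begin{proof}
A highest cell $\beta$ in the sum has all its top edges in $U$, and so lies in $U$. Subtract $a_\beta\,\partial\beta$ and induct on the number of terms.
\end{proof}

\begin{lem}\label{detour}
Let $u$ and $v$ be distinct points of $\partial\alpha$ in the same position. Let $S$ be a set of cells other than $\alpha$ whose union is connected and contains $u$ and $v$. Then $S$ includes a cell higher than $\alpha$ and a cell lower than $\alpha$.
\end{lem}

\begin{proof}
By sliding along edges we may take $u$ and $v$ to be vertices. Suppose that no cell of $S$ is higher than $\alpha$. Form a cycle $z$ from an arc of $\partial\alpha$ between $u$ and $v$ and a path in the union of $S$. The arc contains some but not all of the top edges of $\alpha$, and by \eqref{star} the path contains none.

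No edge of $z$ lies over an edge greater than $\max\bar\alpha$. So no cell in the sum $z=\sum a_\beta\,\partial\beta$ is higher than $\alpha$. By \eqref{star} again, the top edges of $\alpha$ either all appear in $z$ or none do. This is a contradiction. Reversing the orders gives a lower cell.
\end{proof}

\begin{dfn}(\textbf{Taut}).
A nonempty connected subcomplex $C\subset\Lambda$ is \emph{taut} if it contains every cell which has at least two of its top edges in $C$.
\end{dfn}

Each cell $\alpha$ is taut. Indeed, if a cell $\beta\neq\alpha$ had two top edges in $\alpha$, then Lemma \ref{detour} would make $\alpha$ both higher and lower than $\beta$.

\begin{prop}\label{helly}
\leavevmode
\begin{itemize}
\item[(i)] In a union of at most three taut subcomplexes, every $1$-cycle is a combination of boundaries of cells of the union.
\item[(ii)] A nonempty intersection of two taut subcomplexes is taut.
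\item[(iii)] Finitely many pairwise intersecting taut subcomplexes have a common vertex.
\end{itemize}
\end{prop}

\begin{proof}
(i) A cell has at least four top edges. If they all lie in the union, then two lie in the same taut subcomplex. So Lemma \ref{fill} applies.

(ii) By the Mayer--Vietoris sequence, if two connected complexes meet and their union has trivial first homology, then their intersection is connected. So the intersection is connected by (i). The condition on cells clearly passes to intersections.

(iii) Let $C_1,C_2,C_3$ be taut and pairwise intersecting. By the same reasoning, $(C_1\cup C_2)\cap C_3$ is connected. It is the union of the nonempty subcomplexes $C_1\cap C_3$ and $C_2\cap C_3$, which must therefore meet. Given $C_1,\dots,C_k$ with $k>3$, we now know that the $C_i\cap C_k$ are taut and pairwise intersecting, and we induct on $k$.
\end{proof}

\begin{cor}\label{piece}
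\textup{(cf.\ \cite{Pri}).} If distinct cells $\alpha$ and $\beta$ meet, then $\alpha\cap\beta$ is connected and contains at most one marked edge of $\alpha$.
\end{cor}

\begin{proof}
The intersection is connected by Proposition \ref{helly}. By \eqref{star} and its reverse, it misses all top edges or all bottom edges of $\alpha$. These edges alternate.
\end{proof}

\begin{lem}\label{geod}
Let $\gamma$ be a geodesic in $\Lambda^{(1)}$.
\begin{itemize}
\item[(i)] For each cell $\alpha$, the path $\gamma$ contains at most $m(\alpha)-2$ top edges of $\alpha$, and at most $m(\alpha)-2$ bottom edges.
\item[(ii)] If the endpoints of $\gamma$ lie in a taut subcomplex $C$, then $\gamma\subset C$.
\end{itemize}
\end{lem}

\begin{proof}
We prove both statements together by induction on length. Suppose that $\gamma$ contains $m(\alpha)-1$ top edges of $\alpha$, or as many bottom edges. By induction, its first and last edges are among them. Deleting the first edge leaves a shorter geodesic with endpoints in $\alpha$, and this lies in $\alpha$ by (ii). So $\gamma$ is an arc of $\partial\alpha$ of more than $m(\alpha)-2\geq m(\alpha)/2$ periods. The complementary arc is shorter, a contradiction. This proves (i).

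By (i), a cell whose top edges all lie in $\gamma\cup C$ has two of them in $C$, and so lies in $C$. Close up $\gamma$ by a path in $C$. By Lemma \ref{fill}, the resulting cycle is a combination of boundaries of cells of $C$. Since $\gamma$ is embedded, all its edges lie in $C$.
\end{proof}

\section{Walls and ladders}\label{sect:walls}

\begin{dfn}(\textbf{Ladder}).
A \emph{ladder} is a sequence $v_0,\alpha_1,v_1,\dots,\alpha_k,v_k$ with $k\geq1$, where the $\alpha_i$ are cells, $\alpha_i\neq\alpha_{i+1}$, and $v_{i-1},v_i$ are points of $\partial\alpha_i$ exactly two periods apart. The $v_i$ are vertices or midpoints of edges.
\end{dfn}

Since $m(\alpha_i)\geq4$, both arcs of $\partial\alpha_i$ from $v_{i-1}$ to $v_i$ are at least two periods long. Each of them therefore contains the midpoints of at least four marked edges.

\begin{lem}\label{ladder}
Every ladder has the following properties.
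\begin{itemize}
\item[(i)] Its cells are distinct.
\item[(ii)] The union of its cells is taut.
\item[(iii)] If $k\geq3$, then $\alpha_1\cap\alpha_k=\emptyset$.
\item[(iv)] We have $v_0\notin\alpha_j$ for $j\geq2$. In particular, $v_0\neq v_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise choose $\alpha_i=\alpha_j$ with $j-i\geq2$ minimal, and consider the distinct cells $\alpha_i,\dots,\alpha_{j-1}$. For $i<l<j$, those other than $\alpha_l$ have connected union containing $v_{l-1}$ and $v_l$. By Lemma \ref{detour}, $\alpha_l$ is neither a highest nor a lowest member of the list. So $\alpha_i$ is both. But then all members lie over the same $2$-cell of $\Delta$, and $\alpha_{i+1}$ is a highest member after all.

(ii) Suppose that a cell $\beta$ not in the ladder has two top edges, lying in $\alpha_i$ and $\alpha_j$ with $i\leq j$. By \eqref{star}, these two cells are higher than $\beta$. So a lowest cell among $\beta,\alpha_i,\dots,\alpha_j$ is either $\beta$ or some $\alpha_l$ with $i<l<j$. The remaining cells have connected union, and this union contains two distinct points of the lowest cell in the same position. For $\beta$ these are the midpoints of the two top edges, and for $\alpha_l$ they are $v_{l-1}$ and $v_l$. This contradicts Lemma \ref{detour}.

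(iii) Take a counterexample with $k$ minimal. The taut subcomplexes $\alpha_1$, $\alpha_2$ and $\alpha_3\cup\dots\cup\alpha_k$ intersect pairwise. By Proposition \ref{helly} there is a vertex in $\alpha_1\cap\alpha_2\cap\alpha_j$ for some $j\geq3$. Minimality forces $j=k$, and then $k=3$. By Corollary \ref{piece}, the set $(\alpha_1\cap\alpha_2)\cup(\alpha_2\cap\alpha_3)$ is connected and contains at most two marked edges of $\alpha_2$. But it contains $v_1$ and $v_2$, so it contains at least four.

(iv) For $j\geq3$ this follows from (iii). If $v_0\in\alpha_2$, then $\alpha_1\cap\alpha_2$ contains an arc from $v_0$ to $v_1$, contrary to Corollary \ref{piece}.
\end{proof}

\begin{rmk}
Part (iii) is the reason for advancing two periods. If we advanced only one, then for $w=ab$ there would be arbitrarily long ladders whose cells all share a vertex.
\end{rmk}

The hyperplanes of $Z$ are the hyperplanes of its vertex spaces and the midpoints of its essential edges. Each of them maps to a single point of $\Lambda$, its \emph{base point}. The path $\hat\alpha$ crosses each hyperplane at most once, because $\partial\alpha$ is embedded and corners are geodesics.

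\begin{dfn}(\textbf{Side/wall}).
A \emph{side} is a class of oriented edges of $Z$ under parallelism across squares. Thus each hyperplane has two sides. Let $f$ be an edge of $\hat\alpha$, with either orientation. Move $f$ two periods along $\hat\alpha$ in the direction in which it points, reverse it, and call the result $f^*$. Then $f^*\neq f$ and $f^{**}=f$.

Form a graph whose vertices are the sides. For each cell $\alpha$ and each pair $\{f,f^*\}$ in $\hat\alpha$, join the sides of $f$ and $f^*$ by an edge labeled $\alpha$. A \emph{wall} $W$ is a component of this graph. The \emph{cells of $W$} are the labels of its edges. An edge of $Z$ is \emph{dual} to $W$ if one of its orientations belongs to a side in $W$.
\end{dfn}

The group $G$ permutes the walls. Each side meets at most one edge with a given label, so the base points and labels along a path without backtracking in $W$ form a ladder. By Lemma \ref{ladder}(iv), distinct sides in $W$ have distinct base points. In particular, $W$ never contains both sides of a hyperplane.

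\begin{lem}\label{separate}
Each wall $W$ determines a partition of $Z^{(0)}$ into two parts, such that an edge joins different parts exactly when it is dual to $W$. At most two walls determine the same partition.
\end{lem}

\begin{proof}
The edges dual to $W$ in a square are paired by parallelism, and those in $\hat\alpha$ are paired by $f\mapsto f^*$. Attaching discs along the paths $\hat\alpha$ makes $Z$ simply connected. So every closed path crosses edges dual to $W$ an even number of times, and parity defines the partition. The second statement holds because each edge is dual to only two walls.
\end{proof}

\begin{dfn}(\textbf{Carrier}).
The \emph{carrier} $N(W)\subset Z$ is the union of the carriers of the hyperplanes of $W$ and the paths $\hat\alpha$ for the cells $\alpha$ of $W$. It is connected. Let $\Lambda(W)$ be the union of the image of $N(W)$ in $\Lambda$ and the cells of $W$.
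\end{dfn}

\begin{lem}\label{carrier}
The subcomplex $\Lambda(W)$ is taut.
\end{lem}

\begin{proof}
If $W$ has no cells, then $\Lambda(W)$ is a vertex or an edge. Otherwise it is the union of the cells of $W$. Any two of these lie in a ladder of cells of $W$, so Lemma \ref{ladder}(ii) applies.
\end{proof}

\section{Walls satisfy linear separation}\label{sect:sep}

Let $d$ be the graph metric on $Z^{(1)}$.

\begin{prop}\label{linear}
There are constants $\kappa>0$ and $\epsilon$ such that any two vertices $x,y$ of $Z$ are separated by at least $\kappa\, d(x,y)-\epsilon$ walls.
\end{prop}

Fix $x$ and $y$, and let $\gamma$ be a geodesic in $\Lambda^{(1)}$ between their images. Let $\hat\gamma$ be a path from $x$ to $y$ which crosses the edges of $\gamma$ and follows a geodesic in each vertex space it visits. It crosses each hyperplane at most once. For each cell $\alpha$, the set $\gamma\cap\alpha$ is empty or a subpath of $\gamma$, by Lemma \ref{geod}(ii).

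\begin{dfn}(\textbf{Good edge/long cell}).
An edge of $\hat\gamma$ is \emph{good} if some wall is dual to it and to no other edge of $\hat\gamma$. A cell is \emph{long} if at least three of its marked edges lie on $\gamma$.
\end{dfn}

Distinct good edges give distinct walls separating $x$ from $y$. As in \cite{LW,Stu}, we find good edges by examining walls which cross the path twice.

\begin{lem}\label{double}
Let $e$ be an edge of $\hat\gamma$ which is not good, with either orientation. Then there are a long cell $\alpha$ and an oriented edge $f$ of $\hat\alpha$ in the same side as $e$ with the following property. Let $v_0$ and $v_1$ be the base points of $f$ and $f^*$. One of the arcs of $\partial\alpha$ from $v_0$ to $v_1$ has the form $\sigma\tau$, where $\sigma$ is a nontrivial subpath of $\gamma^{\pm1}$ and $\tau$ contains the midpoint of at most one marked edge of $\alpha$.
\end{lem}

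\begin{proof}
The wall containing the side of $e$ is dual to a second edge of $\hat\gamma$. A shortest path in this wall between the two sides gives a ladder $v_0,\alpha_1,\dots,\alpha_k,v_k$ with $v_0,v_k\in\gamma$. Put $\alpha=\alpha_1$. By Lemmas \ref{ladder}(ii) and \ref{geod}(ii), the part of $\gamma$ from $v_0$ to $v_k$ lies in the union of the ladder. If $k=1$, let $\sigma$ be this part and let $\tau$ be trivial.

Suppose that $k\geq2$. By Lemma \ref{ladder}(iii) and (iv), this part of $\gamma$ begins with a nontrivial arc $\sigma$ of $\partial\alpha$, which ends when it first reaches $\alpha\cap\alpha_2$. By Corollary \ref{piece}, $\alpha\cap\alpha_2$ is an arc or a point and has at most one marked edge of $\alpha$. It contains $v_1$, so we can continue along it to $v_1$. Call this continuation $\tau$.

In either case $\sigma\tau$ contains the midpoints of at least four marked edges, and at least three of them lie on $\sigma$. So $\alpha$ is long.
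\end{proof}

\begin{lem}\label{long}
If $\alpha$ is long, then $\gamma\cap\alpha$ contains a good edge.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be the marked edges of $\alpha$ on $\gamma$, in order, where $r\geq3$. Continue this numbering around $\partial\alpha$, modulo $2m$, where $m=m(\alpha)$. Orient $f_{r-1}$ towards $f_r$, and suppose that it is not good. Lemma \ref{double} gives a long cell $\beta$ containing $f_{r-1}$ and an arc $\sigma\tau$ of $\partial\beta$.

Suppose first that $\beta\neq\alpha$. By Corollary \ref{piece}, $\beta$ contains neither $f_{r-2}$ nor $f_r$. So the subpath $\gamma\cap\beta$ lies between these two edges, and hence in $\alpha$. Then $\alpha\cap\beta$ contains three marked edges of $\beta$, contrary to Corollary \ref{piece}.

Thus $\beta=\alpha$, and $\sigma\tau$ runs from the midpoint of $f_{r-1}$ to the midpoint of $f_{r+3}$. This last midpoint lies on $\tau$, so every other marked edge met by the arc lies on $\gamma$. If the arc runs forwards, then $\gamma$ continues through $f_r$ to $f_{r+1}$, contrary to the choice of $r$. If it runs backwards, then $\gamma$ contains the $2m-3$ consecutive marked edges $f_{r+4},\dots,f_{r+2m}=f_r$. These include $m-1$ edges of one kind, contrary to Lemma \ref{geod}(i).
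\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $s$ be the number of good edges. By Lemmas \ref{double} and \ref{long}, every edge of $\gamma$ is within $L$ steps along $\gamma$ of a good edge. Hence $|\gamma|\leq(2L+1)s$.

Now let $e$ be an edge of the segment $\hat\gamma\cap Z_v$ which is not good. The cell given by Lemma \ref{double} contains an edge of $\gamma$ at $v$. So its corner at $v$ contains an endpoint of the segment, and this corner crosses the hyperplane of $e$. Let $M$ bound the number of edges in a ball of radius $L$ in $Z^{(1)}$. Distinct edges of the segment cross distinct hyperplanes, so at most $2M$ of them fail to be good. Therefore
\[
d(x,y)\leq|\hat\gamma|\leq s+|\gamma|+2M(|\gamma|+1)\leq\bigl(1+(2M+1)(2L+1)\bigr)s+2M.\qedhere
\]
\end{proof}

\section{Crossing walls pass near a common vertex}\label{sect:cross}

Say that two walls \emph{cross} if their partitions do. We will use the Helly property first in $\Lambda$ and then in a single vertex space.

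\begin{lem}\label{trace}
Let $v$ be a vertex of $\Lambda(W)$. There is a convex subcomplex $K\subset Z_v$ such that each vertex of $N(W)\cap Z_v$ is within $2L$ of $K$ in $Z_v^{(1)}$, and each vertex of $K$ is within $L$ of an edge dual to $W$.
\end{lem}

\begin{proof}
Suppose that $W$ has a hyperplane in $Z_v$. It has only one, since its sides have distinct base points. A cell of $W$ containing $v$ is the last cell of a ladder starting at this hyperplane, and by Lemma \ref{ladder}(iv) that ladder has just one cell. So $N(W)\cap Z_v$ consists of the carrier of the hyperplane together with corners which cross the hyperplane. Let $K$ be this carrier.

Otherwise $N(W)\cap Z_v$ is a union of corners of cells of $W$, or a single endpoint of an essential edge dual to $W$. Two distinct cells of $W$ containing $v$ are the first and last cells of a ladder coming from $W$. By Lemma \ref{ladder}(iii) they are its only cells, so they share a base point $v_1\neq v$. Their intersection is connected, and hence contains an edge at $v$. So their corners at $v$ meet. Thus any two vertices of $N(W)\cap Z_v$ are within $2L$ in $Z_v^{(1)}$, and we let $K$ be any one of them.
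\end{proof}

\begin{prop}\label{center}
There is a constant $R$ with the following property. For any pairwise crossing walls $W_1,\dots,W_k$, some vertex of $Z$ is within $R$ of an edge dual to $W_i$ for every $i$.
\end{prop}

\begin{proof}
We first recall why crossing walls $W$ and $W'$ have intersecting carriers. If the carriers were disjoint, the vertices of $N(W')$ would lie in one part $H$ of $W$, and those of $N(W)$ in one part $H'$ of $W'$. An edge leaving the complement of $H\cup H'$ would be dual to $W$ or $W'$, and so would have both ends in $H'$ or both in $H$. Thus no such edge exists. Since $Z$ is connected, the complement is empty, and the walls do not cross.

It follows that the taut subcomplexes $\Lambda(W_i)$ intersect pairwise. By Proposition \ref{helly}(iii) they have a common vertex $v$. We claim that the nonempty sets $T_i=N(W_i)\cap Z_v$ also intersect pairwise.

Join a vertex $x\in T_i$ to a vertex $y\in T_j$ by a path in $N(W_i)\cup N(W_j)$. Its image in $\Lambda$ is a cycle. By Proposition \ref{helly}(i), this cycle equals $\sum a_\alpha\,\partial\alpha$ for some cells $\alpha$ of $W_i$ and $W_j$. Subtract $\sum a_\alpha\hat\alpha$ from the path. What remains is a $1$-chain in $N(W_i)\cup N(W_j)$ with boundary $y-x$ and no essential edges. Its part in $Z_v$ has the same boundary, so $x$ and $y$ lie in the same component of $T_i\cup T_j$. This proves the claim.

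Let $K_i\subset Z_v$ be given by Lemma \ref{trace} for $W_i$. Enlarge $K_i$ by adding all cubes of $Z_v$ which meet it, and do this $2L$ times in all. The resulting subcomplexes are convex and contain the vertices of the $T_i$. So they intersect pairwise and have a common vertex. This vertex is within $2L\dim Z$ of each $K_i$, and we may take $R=2L\dim Z+L$.
\end{proof}

\section{Existence of the action}\label{sect:action}

\begin{proof}[Proof of Theorem \ref{mainstag}]
Let $\mathcal P$ be the set of partitions of $Z^{(0)}$ determined by walls. Each edge is dual to two walls, so only finitely many partitions separate any two vertices. Theorem \ref{sageev} gives an action of $G$ on a $\cz$ cube complex $\mathcal C$.

The group $G$ has finitely many orbits of vertices in $Z$, and only finitely many walls are dual to edges meeting a given ball of radius $R$. By Proposition \ref{center}, there are finitely many orbits of finite sets of pairwise crossing partitions. So the action on $\mathcal C$ is cocompact.

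Fix a vertex $x$ of $Z$. By Lemma \ref{separate} and Proposition \ref{linear}, an element $g\in G$ moves the image of $x$ in $\mathcal C$ a distance at least $\frac12(\kappa\,d(x,gx)-\epsilon)$. Since $G$ acts properly on $Z$, it acts properly on $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Join connected complexes with fundamental groups $A$ and $B$ by one essential edge. Attach one essential $2$-cell along a cyclically reduced path representing the conjugacy class of $w^n$. With a single essential $2$-cell the staggering condition is vacuous, and the exponent is a multiple of $n$. Theorem \ref{mainstag} applies.
\end{proof}

\end{document}
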